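\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\DeclareMathOperator{\cirr}{cr}
\DeclareMathOperator{\ir}{ir}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Dc}{D^{\mathrm{cr}}}
\newcommand{\Di}{D^{\mathrm{ir}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Isoperimetric deficits of zonotopes with many generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jo\'os and L\'angi (Mathematika 69, 2023) estimated how close a $d$-dimensional zonotope with $n$ generators can come to equality in three isoperimetric inequalities, and asked for the exact orders of magnitude. We improve both the lower and the upper bound in all three problems, for every $d\ge3$. For the ratio of any two intrinsic volumes the exact order is $n^{-d/(d-1)}$. If the circumradius is given, the deficit of every intrinsic volume has order between $n^{-1-1/(d-1)}$ and $n^{-1-1/d}$. If the inradius is given, the behavior is different: our lower and upper bounds both have the form $n^{-\alpha}$ with $\alpha=\frac12+\frac{3\log_2d}{4d}+O(\frac1d)$. We also give an application to $\ell_1$-polarization on the sphere.
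\end{abstract}

\maketitle

\section{Introduction}

A \emph{zonotope} is a Minkowski sum of finitely many segments, its generators. The Euclidean ball is a limit of zonotopes, and the speed of this approximation is well understood. In $\R^d$, the least Hausdorff distance between the unit ball and a zonotope with $n$ generators has order $n^{-(d+2)/(2d-2)}$. The lower bound is due to Bourgain, Lindenstrauss and Milman \cite{BLM}. After work of Bourgain and Lindenstrauss \cite{BL}, the upper bound was proved by Matou\v sek \cite{Mat} for $d\ge5$ and by Siegel \cite{Siegel} for $d=3,4$.

Jo\'os and L\'angi \cite{JL} studied isoperimetric versions of this question. Let $\mathcal Z_{d,n}$ be the family of $d$-dimensional zonotopes in $\R^d$ with at most $n$ generators. Write $\cirr$ and $\ir$ for circumradius and inradius, and $v_i(K)=V_i(K)/V_i(\BB^d)$ for the $i$th intrinsic volume divided by that of the unit ball. Up to normalization, the quantities in \cite[Theorems 10--12]{JL} are
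\begin{align*}
D_{i,k}(n)&=\inf\{v_i(Z)^{1/i}/v_k(Z)^{1/k}-1: Z\in\mathcal Z_{d,n}\}, &&1\le i<k\le d,\\
\Dc_i(n)&=\inf\{1-v_i(Z): Z\in\mathcal Z_{d,n},\ \cirr(Z)=1\}, &&1\le i\le d,\\
\Di_i(n)&=\inf\{v_i(Z)-1: Z\in\mathcal Z_{d,n},\ \ir(Z)=1\}, &&1\le i\le d.
\end{align*}
Problem 4 of \cite{JL} asks for their orders of magnitude for fixed $d$. The table compares our results with the best earlier ones known to us, which are those of \cite{JL} with a logarithmic factor removed by \cite{Siegel}. An entry $[a,b]$ means that the quantity lies between $cn^{-b}$ and $Cn^{-a}$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
 &\text{earlier}&\text{this paper}\\ \hline
D_{i,k}&\big[1,\ \frac{(d+2)(d+3)}{4d-4}\big]&\big[\frac d{d-1},\ \frac d{d-1}\big]\\
\Dc_i&\big[\frac{d+2}{2d-2},\ 2\big]&\big[\frac{d+1}d,\ \frac d{d-1}\big]\\
\Di_i&\big[\frac{d+2}{2d-2},\ 2\big]&\big[\frac{d+1}{\Lambda'_d}-\varepsilon,\ \min\{\frac d{d-1},\frac{d+1}{\Lambda_d}\}\big]
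\end{array}
\]
For $D_{d-1,d}$ the earlier entry is $[1,2]$. The numbers $\Lambda_d$ and $\Lambda_d'$ are explicit, and both equal $2d-3\log_2d+O(1)$.

Thus the first problem is settled. In the other two we do not find the exact order for fixed $d$, but we determine the first two terms of the exponent as $d\to\infty$. They are $1+\frac1d$ for the circumradius and $\frac12+\frac{3\log_2d}{4d}$ for the inradius. For every $d\ge3$, both deficits are smaller by a power of $n$ than the error of best Hausdorff approximation.

Section~\ref{sec:prelim} contains our tools. The three problems are treated in Sections~\ref{sec:ratio}, \ref{sec:cr} and \ref{sec:ir}. Section~\ref{sec:cr} also contains an application to the $\ell_1$-polarization problem of Ambrus and Nietert \cite{AN}. We close with some questions in Section~\ref{sec:problems}.

\section{Preliminaries}\label{sec:prelim}

We fix $d\ge3$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line. We write $\sigma$ for the uniform probability measure on $\Sph^{d-1}$ and $\gamma$ for the standard Gaussian measure on $\R^d$. We put $e(t)=e^{2\pi\mathrm it}$ and $\hat f(\xi)=\int f(y)e(-\ip\xi y)\,dy$. A set is \emph{$s$-separated} if its distinct points are at distance at least $s$.

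All zonotopes are centered at the origin $o$. Hence $\cirr(Z)$ and $\ir(Z)$ are the maximum and the minimum of the support function $h_Z$ on $\Sph^{d-1}$. After rescaling, any $Z\in\mathcal Z_{d,n}$ has the form $\sum_{j=1}^na_j[-x_j,x_j]$, where $\mu=\sum_ja_j\delta_{x_j}$ is a probability measure on $\Sph^{d-1}$. Then $h_Z(u)=\int|\ip ux|\,d\mu(x)$, and by \cite[Corollary 1]{JL},
\begin{equation}\label{eq:Vk}
V_k(Z)=\frac{2^k}{k!}\int|x_1\wedge\dots\wedge x_k|\,d\mu(x_1)\cdots d\mu(x_k).
\end{equation}
By continuity, both formulas also hold for $\mu=\sigma$ and the ball $\beta\BB^d$, where $\beta=\int|\ip ux|\,d\sigma(x)$ for $|u|=1$. In particular, $v_1(Z)=\beta$.

We use the following standard facts about a convex body $K$ (see \cite{Groemer,Schneider}). The number $v_i(K)V_d(\BB^d)$ is the mixed volume of $i$ copies of $K$ and $d-i$ copies of $\BB^d$, and mixed volumes are monotone. With $v_0=1$, the Alexandrov--Fenchel inequality gives
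\begin{equation}\label{eq:AF}
v_j^2\ge v_{j-1}v_{j+1},\qquad v_1\ge v_2^{1/2}\ge\dots\ge v_d^{1/d}.
\end{equation}
If $\nabla$ denotes the spherical gradient, then
\begin{equation}\label{eq:v12}
v_1(K)=\int h_K\,d\sigma,\qquad v_2(K)=\int\Big(h_K^2-\frac{|\nabla h_K|^2}{d-1}\Big)d\sigma .
\end{equation}

Our first lemma reduces the study of $\Dc_i$ and $\Di_i$ to the case $i=1$.

\begin{lem}\label{lem:reduce}
Let $K$ be an $o$-symmetric convex body, let $1\le i\le d$, and write $v_j=v_j(K)$.
\begin{enumerate}
\item[(a)] If $\BB^d\subseteq K$, then $v_1\le v_i\le v_1^i$.
\item[(b)] If $K\subseteq\BB^d$, then $1-v_1\le1-v_i\le C(1-v_1)$ and $v_1^2-v_2\le2(1-v_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from monotonicity and \eqref{eq:AF}. In (b), the point $h_K(u)u+\nabla h_K(u)$ lies in $K$ for almost every $u$. So $|\nabla h_K|^2\le1-h_K^2\le2(1-h_K)$, and the last inequality follows from \eqref{eq:v12} and $v_1^2\le\int h_K^2\,d\sigma$. As $v_d\le v_i\le v_1$, it remains to show that $1-v_d\le C(1-v_1)$.

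For $0<t<1$, let $E_t=\{x\in\Sph^{d-1}:(1-t)x\notin K\}$ and $G_t=\{u\in\Sph^{d-1}:1-h_K(u)>t\}$. If $x\in E_t$, then some unit vector $u$ satisfies $h_K(u)<(1-t)\ip xu$. Write $h_K(u)=\cos\theta$ with $0<\theta<\pi/2$. Then $x$ lies in the cap of angular radius $\theta$ about $u$, and $1-\cos\theta>t$. Since $K\subseteq\{y\in\BB^d:\ip yu\le\cos\theta\}$, on the concentric cap of radius $\theta/2$ we have
\[
1-h_K\ge1-\cos(\theta/2)\ge(1-\cos\theta)/4>t/4 .
\]
The Vitali covering lemma now gives $\sigma(E_t)\le C\sigma(G_{t/4})$. Therefore $1-v_d\le d\int_0^1\sigma(E_t)\,dt\le C(1-v_1)$.
\end{proof}

Fourier analysis enters through the identity
\begin{equation}\label{eq:abs}
|t|=\frac1{\pi^2}\int_0^\infty\frac{1-\cos2\pi rt}{r^2}\,dr
\end{equation}
and through the kernel
\[
\Phi(x,y)=-\int|\ip xz|\cos\ip yz\,d\gamma(z),\qquad x\in\Sph^{d-1},\ y\in\R^d .
\]
For large $|y|$, this kernel is an almost nonnegative function of $x$ concentrated near $\pm y/|y|$.

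\begin{lem}\label{lem:kernel}
The kernel $\Phi$ has the following properties.
\begin{enumerate}
\item[(a)] $\Phi(x,y)\ge-Ce^{-|y|^2/2}$.
\item[(b)] If $|y|\ge C$ and $\big|x-y/|y|\big|\le2\sqrt d/|y|$, then $\Phi(x,y)\ge c|y|^{-2}$.
\item[(c)] $\int|\Phi(x,y)|\,d\sigma(x)\le C(1+|y|)^{-d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Splitting $z$ into its components along $x$ and orthogonal to $x$, we get
\[
\Phi(x,y)=\psi(\ip xy)\,e^{-(|y|^2-\ip xy^2)/2},\qquad\psi(t)=-\sqrt{2/\pi}\int_0^\infty re^{-r^2/2}\cos(tr)\,dr .
\]
The function $\psi$ is bounded, and two integrations by parts show that $t^2\psi(t)\to\sqrt{2/\pi}$ as $|t|\to\infty$. In particular, $\psi$ is negative only on a bounded set, which gives (a). In (b) we have $|y|^2-\ip xy^2\le4d$, and the claim follows.

For (c), let $|y|\ge1$. Where $|\ip xy|\le|y|/2$, we have $|\Phi|\le Ce^{-3|y|^2/8}$. Elsewhere $|\psi(\ip xy)|\le C|y|^{-2}$, and the $\sigma$-integral of the exponential factor is at most $C|y|^{1-d}$.
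\end{proof}

Finally, we recall the inequalities of Hoeffding and Chernoff \cite{BoLuMa}. Let $Y_p$ be finitely many independent random variables, and let $q>0$. If they are complex, have mean zero and satisfy $|Y_p|\le b_p$, then
\begin{equation}\label{eq:Hoeff}
\mathbb P\Big(\big|\textstyle\sum Y_p\big|>q\big(\sum b_p^2\big)^{1/2}\Big)\le4e^{-q^2/4}.
\end{equation}
If instead $0\le Y_p\le b$, then
\begin{equation}\label{eq:Chern}
\mathbb P\Big(\textstyle\sum Y_p>2\sum\mathbb EY_p+qb\Big)\le e^{-q}.
\end{equation}

\section{The ratio of two intrinsic volumes}\label{sec:ratio}

The result of this section solves the first problem.

\begin{thm}\label{thm:ratio}
For $1\le i<k\le d$ and all large $n$,
\[
cn^{-\frac d{d-1}}\le D_{i,k}(n)\le Cn^{-\frac d{d-1}}.
\]
The upper bound is attained by zonotopes whose generators have equal length.
\end{thm}

For generators of equal length and $(i,k)=(1,2)$, this is a statement about sums of chordal distances in real projective space, for which see Skriganov \cite{Skr}. The next lemma follows the power series proof of Beck's discrepancy bound given by Bilyk and Brauchart \cite{BB}. The upper bound uses jittered sampling, a standard device in the same area.

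\begin{lem}\label{lem:v2}
Every $Z\in\mathcal Z_{d,n}$ satisfies $v_2(Z)\le\big(1-cn^{-d/(d-1)}\big)v_1(Z)^2$.
\end{lem}

\begin{proof}
Let $Z$ correspond to the probability measure $\mu$, and put $I_l(\mu)=\iint\ip xy^{2l}d\mu(x)d\mu(y)$. We have $|x\wedge y|=(1-\ip xy^2)^{1/2}=1-\sum_{l\ge1}c_l\ip xy^{2l}$ with $c_l\ge cl^{-3/2}$. So by \eqref{eq:Vk},
\[
V_2(\beta\BB^d)-V_2(Z)=2\sum_{l\ge1}c_l\big(I_l(\mu)-I_l(\sigma)\big).
\]
Since $\int\ip xy^{2l}d\sigma(y)$ does not depend on $x$, the difference $I_l(\mu)-I_l(\sigma)$ is the squared norm of the tensor $\int x^{\otimes2l}\,d(\mu-\sigma)(x)$. Hence all terms are nonnegative. Moreover, $I_l(\mu)\ge\sum a_j^2\ge1/n$ and $I_l(\sigma)\le Cl^{-(d-1)/2}$. Thus the difference is at least $1/(2n)$ for $l\ge Cn^{2/(d-1)}$. These terms contribute at least $cn^{-1-1/(d-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $Z\in\mathcal Z_{d,n}$ and $b_j=\log(v_j(Z)/v_{j-1}(Z))$. By \eqref{eq:AF} the $b_j$ are nonincreasing, and by Lemma~\ref{lem:v2}, $b_1-b_2\ge cn^{-d/(d-1)}$. The lower bound follows from
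\[
\log\frac{v_i^{1/i}}{v_k^{1/k}}\ge\log\frac{v_i^{1/i}}{v_{i+1}^{1/(i+1)}}=\frac1{i(i+1)}\sum_{j=1}^i(b_j-b_{i+1})\ge\frac{b_1-b_2}{i(i+1)} .
\]

For the upper bound, divide $\Sph^{d-1}$ into $n$ sets of measure $1/n$ and diameter at most $Cn^{-1/(d-1)}$; such a partition exists by \cite{Leo}. Choose independent uniform points $x_j$, one in each set, and let $Z=\frac1n\sum[-x_j,x_j]$. Then $v_1(Z)=\beta$. By \eqref{eq:Vk}, $\mathbb EV_d(Z)$ is obtained from the integral for $V_d(\beta\BB^d)$ by omitting the $d$-tuples that have two points in the same set. These tuples have measure at most $\binom d2/n$, and the integrand is at most $Cn^{-1/(d-1)}$ on them. So some outcome has $v_d(Z)\ge\beta^d-Cn^{-d/(d-1)}$. By \eqref{eq:AF}, $v_i^{1/i}/v_k^{1/k}\le v_1/v_d^{1/d}\le1+Cn^{-d/(d-1)}$.
\end{proof}

\begin{cor}\label{cor:lower}
For $1\le i\le d$, both $\Dc_i(n)$ and $\Di_i(n)$ are at least $cn^{-d/(d-1)}$.
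\end{cor}

\begin{proof}
Let $\delta=cn^{-d/(d-1)}$ be as in Lemma~\ref{lem:v2}, and apply Lemma~\ref{lem:reduce}. If $\ir(Z)=1$, then $v_1\le v_2\le(1-\delta)v_1^2$, so $v_i\ge v_1\ge1+\delta$. If $\cirr(Z)=1$, then $\delta v_1^2\le2(1-v_1)$, so $1-v_i\ge1-v_1\ge\delta/8$.
\end{proof}

\section{Zonotopes with a given circumradius}\label{sec:cr}

We show that for the circumradius, Corollary~\ref{cor:lower} is sharp up to a factor $n^{1/(d(d-1))}$.

\begin{thm}\label{thm:cr}
For $1\le i\le d$ and all large $n$,
\[
cn^{-1-\frac1{d-1}}\le\Dc_i(n)\le Cn^{-1-\frac1d}.
\]
\end{thm}

Our zonotope is generated by the lattice points of a ball, like the primitive zonotopes studied in \cite{DPS}. We weight the generators by a positive definite function. This forces all large deviations of the support function from its mean to have the same sign.

\begin{proof}
By Corollary~\ref{cor:lower} and Lemma~\ref{lem:reduce}, only the upper bound for $i=1$ is needed. Let $w=\varphi*\varphi$, where $\varphi\not\equiv0$ is smooth, radial, nonnegative and supported in $\frac12\BB^d$. Then $w\ge0$ and $\hat w\ge0$. For $R\ge2$, let $Z$ be the zonotope with support function
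\[
h(u)=R^{-d}\sum_{z\in\ZZ^d}w(z/R)\,|\ip u{z/R}| .
\]
It has at most $CR^d$ generators. Put $E(y)=\sum_{\xi\in\ZZ^d\setminus\{o\}}\hat w(R\xi+y)$, an even and nonnegative function. By Poisson summation,
\[
R^{-d}\sum_{z\in\ZZ^d}w(z/R)\cos\big(2\pi\ip y{z/R}\big)=\hat w(y)+E(y).
\]
Hence \eqref{eq:abs} gives, for $|u|=1$,
\[
h(u)=b+\frac1{\pi^2}\int_0^\infty\frac{E(o)-E(ru)}{r^2}\,dr ,
\]
where $b=\int w(x)|\ip ux|\,dx>0$ does not depend on $u$ or $R$.

As $\hat w$ is a Schwartz function, $E$ and its second derivatives are $O(R^{-d-1})$ on $\BB^d$. Also, the gradient of $E$ vanishes at $o$. Thus, uniformly in $u$,
\[
h(u)=b-G(u)+O(R^{-d-1}),\qquad G(u)=\frac1{\pi^2}\int_1^\infty\frac{E(ru)}{r^2}\,dr\ge0 .
\]
In particular, $\cirr(Z)\le b+CR^{-d-1}$. On the other hand,
\[
\int G\,d\sigma=C\sum_{\xi\ne o}\int_{|y|\ge1}\frac{\hat w(R\xi+y)}{|y|^{d+1}}\,dy\le C\sum_{\xi\ne o}|R\xi|^{-d-1}\le CR^{-d-1},
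\]
as one sees by splitting each integral at $|y|=|R\xi|/2$. So $v_1(Z)\ge b-CR^{-d-1}$, and $1-v_1(Z)/\cirr(Z)\le CR^{-d-1}$. It remains to take $R=cn^{1/d}$ and rescale.
\end{proof}

The \emph{$\ell_1$-polarization constant} $M_n^1(\Sph^{d-1})$ is the minimum of $\max_{|u|=1}\sum_{j=1}^n|\ip u{x_j}|$ over unit vectors $x_1,\dots,x_n$ \cite{AN}. Averaging over $u$ shows that it is at least $\beta n$. The results of \cite{Mat} bound the excess by $Cn^{(d-4)/(2d-2)}$ for $d\ge5$ (compare \cite[Section 4.2]{JL}). The following upper bound is better for $d\ge9$, and its exponent stays below $1/3$.

\begin{cor}
For large $n$, we have $cn^{-1/(d-1)}\le M_n^1(\Sph^{d-1})-\beta n\le Cn^{d/(3d+2)}$.
\end{cor}

\begin{proof}
The lower bound is Corollary~\ref{cor:lower} applied to a rescaled copy of $\sum[-x_j,x_j]$. By Theorem~\ref{thm:cr}, there is a probability measure $\sum_{j=1}^Na_j\delta_{x_j}$ on $\Sph^{d-1}$ with $\sum a_j|\ip u{x_j}|\le\beta+CN^{-1-1/d}$ for all unit vectors $u$. Take $\lfloor na_j\rfloor$ copies of each $x_j$. Choose the missing vectors, fewer than $N$ in number, independently from the $x_j$, with probabilities proportional to the fractional parts of the $na_j$.

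By symmetrization and the contraction principle \cite{BoLuMa}, the expected maximum over $u$ of the deviation of the resulting sum from its mean is at most $C\sqrt N$. So $M_n^1(\Sph^{d-1})\le\beta n+CnN^{-1-1/d}+C\sqrt N$. Now take $N=\lceil n^{2d/(3d+2)}\rceil$.
\end{proof}

\section{Zonotopes with a given inradius}\label{sec:ir}

Set $X_3=\frac{26}{15}$, and $X_d=\max\big\{\frac{3d}{d+2},\log_2\frac{d-1}5\big\}$ for $d\ge4$. Define
\[
\Lambda_d=\max_{k=1,2,\dots}\big\{(2d+4)(1-2^{-k})-3k\big\},\qquad\Lambda_d'=2d+2-3X_d .
\]

\begin{thm}\label{thm:ir}
For $1\le i\le d$, every $\varepsilon>0$ and all $n\ge n_0(d,\varepsilon)$,
\[
cn^{-(d+1)/\Lambda_d}\le\Di_i(n)\le n^{-(d+1)/\Lambda_d'+\varepsilon}.
\]
The upper bound also holds for $\Dc_i(n)$.
\end{thm}

The maximum defining $\Lambda_d$ is attained at $k=\log_2d+O(1)$. So $\Lambda_d$ and $\Lambda_d'$ both equal $2d-3\log_2d+O(1)$, and both exponents equal $\frac12+\frac{3\log_2d}{4d}+O(\frac1d)$. Since $X_d>\frac{2d+2}{d+2}$, we have $\frac{d+1}{\Lambda'_d}>\frac{d+2}{2d-2}$ for every $d\ge3$. For $d=3,4,5$, the values of $\frac{d+1}{\Lambda_d'}$ are $\frac{10}7,\frac54,\frac{14}{13}$. The first of these also improves Theorem~\ref{thm:cr} for $d=3$.

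\subsection{The lower bound}

We test the inclusion of a ball in $Z$ against the squared modulus of an exponential sum. Since $\Phi$ is almost nonnegative, the cross terms can be discarded. This step is modeled on the Alon--Boppana bound for the second eigenvalue of a graph \cite{Nilli}.

\begin{lem}\label{lem:test}
Let $s\ge C$, and let $\mu$ be a probability measure on $\Sph^{d-1}$ such that
\[
h(z):=\int|\ip zx|\,d\mu(x)\ge(\beta-s^{-d-1})|z|\qquad\text{for all }z\in\R^d .
\]
Let $Y\subset\R^d\setminus\{o\}$ be a finite set for which $Y\cup\{o\}$ is $s$-separated. Put
\[
m_y=|y|^{-2}\,\mu\big(\{x:|x-y/|y||\le2\sqrt d/|y|\}\big).
\]
Then $\sum_{y\in Y}m_y^2\le Cs^{-2d-2}$.
\end{lem}

\begin{proof}
Let
\[
K(y)=\int(\beta|z|-h(z))\cos\ip yz\,d\gamma(z)=\int\Phi(x,y)\,d(\mu-\sigma)(x).
\]
Then $K(o)=0$. By Lemma~\ref{lem:kernel}, $K(y)\ge-C|y|^{-d-1}$ for all $y\ne o$, and $K(y)\ge cm_y-C|y|^{-d-1}$ for $y\in Y$. By separation, for each $y\in Y\cup\{o\}$,
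\begin{equation}\label{eq:sep}
\sum_{y'\in Y,\ y'\ne y}|y-y'|^{-d-1}\le Cs^{-d-1}.
\end{equation}

Take $b_y\ge0$ with $\sum b_y^2=1$, and let $P(z)=|1+\sum_yb_ye^{\mathrm i\ip yz}|^2$. Using \eqref{eq:sep} and $2b_yb_{y'}\le b_y^2+b_{y'}^2$, we get
\[
\int(\beta|z|-h)P\,d\gamma=2\sum_yb_yK(y)+\sum_{y\ne y'}b_yb_{y'}K(y-y')\ge c\sum_yb_ym_y-Cs^{-d-1}.
\]
By hypothesis, the left side is at most $s^{-d-1}\int|z|P\,d\gamma$. Since $\beta\int|z|\cos\ip yz\,d\gamma(z)=-\int\Phi(x,y)\,d\sigma(x)$, Lemma~\ref{lem:kernel}(c) and \eqref{eq:sep} give $\int|z|P\,d\gamma\le C$. Thus $\sum b_ym_y\le Cs^{-d-1}$ for every choice of the $b_y$, and the lemma follows.
\end{proof}

The generators may cluster at many scales, so we apply the lemma at each scale and keep track of entropy.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ir}]
Let $Z\in\mathcal Z_{d,n}$ correspond to the probability measure $\mu$, and let $\delta=\beta-\ir(Z)>0$. As $v_1(Z)/\ir(Z)-1\ge\delta/\beta$, by Lemma~\ref{lem:reduce} it suffices to show that $\delta\ge cn^{-(d+1)/\Lambda_d}$. Put $s=\lfloor\delta^{-1/(d+1)}\rfloor$. We may assume that $s$ is large. Then Lemma~\ref{lem:test} applies, and we must prove that $n\ge cs^{\Lambda_d}$.

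For $k\ge0$, let $\mathcal Q_k$ be the family of half-open cubes of the grid $s^{-k}\ZZ^d$ that have positive $\mu$-measure. Let $H_k=-\sum_{Q\in\mathcal Q_k}\mu(Q)\log\mu(Q)$, so that $0\le H_k\le\log n$. For $Q\in\mathcal Q_k$, choose a subcube $Q^*\in\mathcal Q_{k+1}$ of largest measure and a point $x_Q\in Q^*\cap\Sph^{d-1}$.

Split $\mathcal Q_k$ into $2^d$ classes so that distinct cubes of a class are at distance at least $s^{-k}$. For one class, put $T=s^{k+1}$ and
\[
Y=\{(T+ls)x_Q:\ Q\text{ in the class},\ l=0,1,\dots,s^k-1\}.
\]
The identity $|tx-t'x'|^2=(t-t')^2+tt'|x-x'|^2$ for unit vectors shows that $Y\cup\{o\}$ is $s$-separated. Each $y=(T+ls)x_Q$ has $|y|\le2T$, and $Q^*$ has diameter $\sqrt d/T$. Hence $m_y\ge\mu(Q^*)/(4T^2)$. Applying Lemma~\ref{lem:test} to every class, we obtain
\[
\sum_{Q\in\mathcal Q_k}\mu(Q^*)^2\le CT^4s^{-k}s^{-2d-2}=Cs^{3k+2-2d}.
\]
By Jensen's inequality, with $Q'$ ranging over $\mathcal Q_{k+1}$,
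\[
\sum_Q\mu(Q^*)^2\ge\sum_Q\sum_{Q'\subset Q}\mu(Q')\,\frac{\mu(Q')^2}{\mu(Q)}\ge\exp(H_k-2H_{k+1}).
\]
Therefore $H_{k+1}\ge\frac12H_k+(d-1-\frac32k)\log s-C$. Since $H_0\ge0$, induction gives
\[
\log n\ge H_k\ge\big((2d+4)(1-2^{-k})-3k\big)\log s-2C
\]
for every $k$, as required.
\end{proof}

\subsection{The upper bound}

We first concentrate the generating measure of a ball on a small set, in such a way that the resulting error in the support function is large only in few directions. We then cover this error from one side by functions $\Phi(\cdot,y)$, and finally pass to a discrete measure. Throughout this subsection, $m=d-1$. The function $\eta$ below describes the small set: at scale $s^{-x}$ it occupies about $s^{\eta(x)}$ cubes.

\begin{defn}
A nondecreasing $m$-Lipschitz function $\eta:[0,X]\to\R$ is \emph{admissible} if there is $x_0\in(1,X)$ such that $\eta(x)=mx$ on $[0,x_0]$ and
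\begin{align}
2\eta(x)-\eta(x-1)+3x&>2m+5&&\text{for }x_0\le x\le X,\tag{A1}\\
\eta(x)&\ge x+m-1&&\text{for }x_0\le x\le X,\tag{A2}\\
\eta(X)+3X&\ge2m+4.\tag{A3}
\end{align}
\end{defn}

\begin{prop}\label{prop:main}
If $\eta$ is admissible and $\varepsilon>0$, then $\Di_1(n)$ and $\Dc_1(n)$ are at most $n^{-(d+1)/\eta(X)+\varepsilon}$ for all large $n$.
\end{prop}

For the proof, fix a large integer $M$, let the integer $q$ tend to infinity, and put
\[
s=q^M,\qquad j_0=\lceil x_0M\rceil,\qquad J=\lfloor XM\rfloor .
\]
We assume that $M+2\le j_0<J$. From now on $C$ may also depend on $\eta$ and $M$. We write $A\lesssim B$ if $A\le Cq^{b_0}B$ with an exponent $b_0$ that \emph{depends only on $d$}. Such a loss is an arbitrarily small power of $s$ when $M$ is large. A quantity is \emph{negligible} if it is $O(q^{-N})$ for every $N$, uniformly in all other variables. The word \emph{polynomial} refers to powers of $q$ whose exponents may depend on $M$.

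For $0\le j\le J$, let $N_j=s^{\eta(j/M)}$ and $U_j=q^{mj}/N_j$. For $j<J$, let
\[
\kappa_j=(U_{j+1}/U_j)^{1/m}\in[1,q],\qquad L_j=\kappa_jq^{-2/J}.
\]
Note that $U_j\ge1$ and $U_{j_0}\le q^m$. Fix a smooth $\chi\ge0$ supported in $[-1,1]^m$ with $\sum_{p\in\ZZ^m}\chi(y-p)=1$. Define
\[
F_j(y)=L_j^m\sum_{p\in\ZZ^m}\chi(L_j(y-p)),\qquad\chi_{j,p}(y)=\chi(q^{j-M}y-p).
\]
The function $F_j$ is $\ZZ^m$-periodic, has mean $1$, and is at most $C\kappa_j^m$. Its Fourier coefficients are $\hat\chi(k/L_j)$. Hence it differs negligibly from the part of its Fourier series with
\begin{equation}\label{eq:freq}
\|k\|_\infty\le\kappa_jq^{-1/J}.
\end{equation}
Let the $\theta_{j,p}$ be independent and uniform in $[0,1]^m$, and set
\[
\phi_j(y)=\sum_p\chi_{j,p}(y)F_j(q^jy+\theta_{j,p}),\qquad\Pi_j=\prod_{j_0\le l<j}\phi_l,\qquad\Pi=\Pi_J .
\]
Then $0\le\Pi_j\le CU_j$, and $\Pi_j=1$ for $j\le j_0$. The sequence $\Pi_j$ is a martingale of the kind studied by Shmerkin and Suomala \cite{SS}, and part (ii) of the next lemma is in the spirit of their projection estimates.

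Let $\Omega=[-4,4]^m$. Fix a smooth $\Psi:\R^m\to[0,1]$ that equals $1$ on $[-2,2]^m$ and is supported in $[-3,3]^m$. For $\omega\in\R^m$ and $u=(a,b)\in\Sph^{d-1}\subset\R^m\times\R$, define
\[
E_\omega(u)=\int|\ip ay+b|\,\Psi(y)\,e(\ip\omega y)\,(\Pi(y)-1)\,dy .
\]
For a function $f$ on $\Sph^{d-1}$, let $\|f\|_*$ be the supremum of $\sum_{u\in W}|f(u)|$ over all $(1/s)$-separated sets $W\subset\Sph^{d-1}$.

\begin{lem}\label{lem:random}
If $M$ is large enough, then for all large $q$ the $\theta_{j,p}$ can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] The number of cubes of the grid $q^{-J}\ZZ^m$ in $\Omega$ on which $\Pi\not\equiv0$ is $\lesssim N_J$.
\item[(ii)] For all $j\le J$ and every slab $S\subset\R^m$ of width $t\ge q^{-J}$, we have $\int_{S\cap\Omega}\Pi_j\lesssim t$.
\item[(iii)] $\|E_\omega\|_*=o(s^{-2})$, uniformly for $\omega\in\frac18\ZZ^m$ with $|\omega|\le qs$.
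\end{enumerate}
\end{lem}

\begin{proof}
We show that (i) holds with probability at least $1/2$, and that (ii) and (iii) hold with probability $1-o(1)$.

(i) A grid cube $Q$ meets the supports of at most $C$ of the $\chi_{j,p}$ for each $j<J$, and $q^jQ$ has side at most $1/q\le1/L_j$. So $\phi_j\not\equiv0$ on $Q$ with probability at most $CL_j^{-m}$. By independence, the expected number of cubes in question is at most
\[
Cq^{mJ}\prod_{j_0\le j<J}L_j^{-m}\le Cq^{mJ+2m}U_{j_0}/U_J\le Cq^{3m}N_J .
\]
Now apply Markov's inequality.

(ii) There is a family of polynomially many slabs of width $3q^{-J}$ such that the part in $\Omega$ of any slab of width $q^{-J}$ lies in one of them. It suffices to treat $S$ in this family. Given $\Pi_j$ with $j_0\le j<J$, the integral $\int_{S\cap\Omega}\Pi_{j+1}$ is a sum over $p$ of independent nonnegative terms, with total mean $\int_{S\cap\Omega}\Pi_j$. With $x=j/M$, each term is at most
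\[
CU_{j+1}\,q^{(M-j)(m-1)}q^{-J}\le Cq^{m-J}s^{x+m-1-\eta(x)}\le Cq^{m-J},
\]
by (A2). By \eqref{eq:Chern}, with probability $1-o(1)$ we have $\int_{S\cap\Omega}\Pi_{j+1}\le2\int_{S\cap\Omega}\Pi_j+Cq^{m+1-J}$ for all such $S$ and $j$. Iterating gives $\int_{S\cap\Omega}\Pi_j\le Cq^{m+1-J}$.

(iii) Fix $\omega$, fix $j$ with $j_0\le j<J$, and fix $u=(a,b)$. Write $\ell(y)=\ip ay+b$ and
\[
\Delta_p(y)=\Psi(y)e(\ip\omega y)\Pi_j(y)\chi_{j,p}(y)\big(F_j(q^jy+\theta_{j,p})-1\big),\qquad Y_p=\int|\ell|\Delta_p .
\]
Put $E_{\omega,j}(u)=\sum_pY_p$, so that $E_\omega=\sum_jE_{\omega,j}$. We only consider those $p$ for which the support of $\chi_{j,p}$ meets that of $\Psi$. For these, $\chi_{j,p}$ is supported in a cube $Q_p\subset\Omega$ of side $2q^{M-j}$. Given the shifts of levels below $j$, the $Y_p$ are independent and have mean zero.

\emph{Step 1: the spectrum of $\Delta_p$.} Expand each $F_l$ with $l\le j$ in its Fourier series. Up to a negligible function on $\Omega$, $\Delta_p$ is a sum of polynomially many terms
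\[
B(y)\,e\Big(\Big\langle\omega+\sum_{l=j_0}^jq^lk_l,\ y\Big\rangle\Big).
\]
Here $k_l\in\ZZ^m$ satisfies \eqref{eq:freq} with index $l$, we have $k_j\ne o$, and $B$ is supported in $\Omega$ with $|\partial^\alpha B|\le C_\alpha q^{(j-M)|\alpha|}$ for all $\alpha$.

Consider the balls of radius $q^{j-M+1}$ about the corresponding points $\omega+\sum_{l\ge\max\{j_0,j-M\}}q^lk_l$, and let $\Sigma$ be their union. These balls do not depend on $p$, on $u$ or on the shifts. Their number is at most
\begin{equation}\label{eq:balls}
CU_{j+1}/U_{j-M}\lesssim s^mN_{j-M}/N_j .
\end{equation}
By \eqref{eq:freq}, $|\sum_{l<l'}q^lk_l|=o(q^{l'})$ for every $l'$. Taking $l'=j-M$ and integrating by parts, we see that $\hat\Delta_p$ and its derivatives of order at most two are negligible outside $\Sigma$. Taking $l'=j$ and using $|\omega|\le q^{j-1}$, we see that $\Sigma\subset\{|\xi|\ge q^j/2\}$.

\emph{Step 2: a bound for $Y_p$.} If $\ell$ has no zero in $Q_p$, then $Y_p=\pm\int\ell\Delta_p$, which is negligible because $o\notin\Sigma$. Otherwise $|a|\ge c$, and by \eqref{eq:abs},
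\[
Y_p=\frac1{2\pi^2}\int_0^\infty\frac{2\hat\Delta_p(o)-e(rb)\hat\Delta_p(-ra)-e(-rb)\hat\Delta_p(ra)}{r^2}\,dr .
\]
The numerator and its first derivative vanish at $r=0$. So by Step 1, only those $r$ with $ra\in\Sigma\cup(-\Sigma)$ contribute more than negligibly. Let $\nu(u)$ be the number of our balls that meet the line $\R a$, with $\nu(u)=0$ if $a=o$. Each such ball accounts for an interval of length at most $Cq^{j-M+1}$ on which $r\ge q^j/2$. Hence, up to a negligible term,
\begin{equation}\label{eq:Yp}
|Y_p|\lesssim\nu(u)\,q^{-j-M}\|\Delta_p\|_1\lesssim\nu(u)\,q^{-j-M}\mu_p,\qquad\text{where }\mu_p=\int\Pi_j\chi_{j,p}.
\end{equation}

\emph{Step 3: the masses $\mu_p$.} Let $j-M<l<j$. Expanding $(\Pi_{l+1}-\Pi_l)\chi_{j,p}$ as in Step 1 gives amplitudes with the same derivative bounds, and frequencies of length at least $q^l/2\ge q^{j-M+1}/2$. So the integral of this function is negligible. Therefore
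\[
\mu_p\le CU_{j-M+1}q^{-m(j-M)}\lesssim1/N_{j-M}.
\]
Suppose that (ii) holds for $\Pi_j$; this depends only on the shifts of levels below $j$. The cubes $Q_p$ that meet $\{\ell=0\}$ lie in a slab of width $Cq^{M-j}$. Summing over these $p$, we get $\sum\mu_p\lesssim q^{M-j}$, and thus $\sum\mu_p^2\lesssim q^{M-j}/N_{j-M}$.

\emph{Step 4: summation.} By \eqref{eq:Hoeff}, \eqref{eq:Yp} and Step 3, with conditional probability at least $1-4e^{-q^2/4}$,
\begin{equation}\label{eq:point}
|E_{\omega,j}(u)|\lesssim\nu(u)\,q^{-j-M}\big(q^{M-j}/N_{j-M}\big)^{1/2}+s^{-m-3}.
\end{equation}
The functions $E_{\omega,j}$ have polynomially bounded Lipschitz constants. Choose a net in $\Sph^{d-1}$ of polynomial size and mesh at most $1/(4s)$, so fine that moving a point to the net changes these functions by at most $s^{-m-3}$. With probability $1-o(1)$, \eqref{eq:point} holds for all $j$, all $\omega$ in (iii) and all net points.

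A fixed ball is counted in $\nu(u)$ only if $u$ is within distance $Cq/s$ of a fixed great circle. A $1/(2s)$-separated set has $\lesssim s$ such points, and at most $Cs^m$ points in all. So \eqref{eq:balls} and \eqref{eq:point} give, with $x=j/M$,
\begin{align*}
\|E_{\omega,j}\|_*&\lesssim s\cdot\frac{s^mN_{j-M}}{N_j}\cdot q^{-j-M}\Big(\frac{q^{M-j}}{N_{j-M}}\Big)^{1/2}+s^{-3}\\
&=s^{\,m+\frac12-\frac12(2\eta(x)-\eta(x-1)+3x)}+s^{-3}.
\end{align*}
By (A1) and compactness, the right side is at most $2s^{-2-\tau}$ for some $\tau>0$ that does not depend on $M$. If $M$ is large, the loss hidden in $\lesssim$ is at most $Cs^{\tau/2}$. Summing over $j$ proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $\Pi$ as in Lemma~\ref{lem:random}. Below, the upper signs give the result for the inradius and the lower signs give it for the circumradius.

\emph{Step 1: one perturbation of the ball.} For $1\le i\le d$, let $\iota_i:\R^m\to\R^d$ insert a $1$ as the $i$th coordinate. The images of $[-1,1]^m$ cover projective space. So there are smooth functions $\zeta_i\ge0$ supported in $[-2,2]^m$ that form a partition of unity on it.

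Let $W$ be a maximal $(1/s)$-separated subset of $\Sph^{d-1}$, and let $g$ be the density of $\gamma$. For $w\in W$, define
\[
\rho_{w,i}(y)=\zeta_i(y)\int_\R|t|^d\,g(t\iota_iy)\big(1\mp\cos(st\ip w{\iota_iy})\big)\,dt .
\]
Then $0\le\rho_{w,i}\le C$. With $\beta_0=\sqrt{2/\pi}$, the substitution $z=t\iota_iy$ gives, for $|u|=1$,
\[
\sum_i\int|\ip u{\iota_iy}|\rho_{w,i}(y)\,dy=\int|\ip uz|\big(1\mp\cos\ip{sw}z\big)\,d\gamma(z)=\beta_0\pm\Phi(u,sw).
\]

Expand $\rho_{w,i}$ in a Fourier series on $\Omega$, so that $\rho_{w,i}(y)=\Psi(y)\sum_{\omega\in\frac18\ZZ^m}c_\omega e(\ip\omega y)$. For fixed $t$, the Fourier transform of $\zeta_i(y)g(t\iota_iy)$ is bounded by $C(1+|t|)^Ce^{-t^2/2}(1+|\xi|)^{-m-1}$. Multiplication by a plane wave only translates this bound. Hence $\sum|c_\omega|\le C$. As $|\partial^\alpha\rho_{w,i}|\le C_\alpha s^{|\alpha|}$, the part of this sum with $|\omega|>qs$ is negligible. Also, $\|E_\omega\|_*$ is polynomially bounded uniformly in $\omega$, and $\|\cdot\|_*$ is invariant under permuting coordinates. So Lemma~\ref{lem:random}(iii) yields
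\[
h_w(u):=\sum_i\int|\ip u{\iota_iy}|\rho_{w,i}(y)\Pi(y)\,dy=\beta_0\pm\Phi(u,sw)+R_w(u),
\]
where $\|R_w\|_*=o(s^{-2})$ uniformly in $w$.

\emph{Step 2: a combination that covers its own error.} Consider the nonnegative matrix
\[
A_{w',w}=\max\{|R_w(u)|:u\in\Sph^{d-1},\ |u-w'|\le1/s\},\qquad w',w\in W .
\]
For fixed $w$, the maximizing points split into at most $C$ sets that are $(1/s)$-separated. So all column sums of $A$ are $o(s^{-2})$. The caps in the definition of $A$ cover the sphere, so also $\int|R_w|\,d\sigma=o(s^{-d-1})$.

By the Perron--Frobenius theorem, there is a probability vector $(\lambda_w)$ with $A\lambda=\vartheta\lambda$. Summing the coordinates shows that $\vartheta=o(s^{-2})$. Put $h=\sum\lambda_wh_w$. Given $u\in\Sph^{d-1}$, choose $w'\in W$ with $|u-w'|\le1/s$. By Lemma~\ref{lem:kernel}(a) and (b),
\begin{equation}\label{eq:oneside}
\pm(h(u)-\beta_0)\ge cs^{-2}\lambda_{w'}-Ce^{-s^2/2}-\vartheta\lambda_{w'}\ge-Ce^{-s^2/2}.
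\end{equation}
By Lemma~\ref{lem:kernel}(c),
\begin{equation}\label{eq:L1}
\int|h-\beta_0|\,d\sigma\le Cs^{-d-1}.
\end{equation}

\emph{Step 3: passing to a zonotope.} Here we use the sampling method of Bourgain and Lindenstrauss \cite{BL}. We have $h(u)=\sum_i\int|\ip u{\iota_iy}|\,d\nu_i(y)$, where $\nu_i$ is a measure on $\Omega$ with density at most $C\Pi$. Every cube $Q$ of the grid $q^{-J}\ZZ^m$ has $\nu_i(Q)\le CU_Jq^{-mJ}=C/N_J$.

At the cost of an arbitrarily small change in $h$, replace each $\nu_i|_Q$ by a finitely supported measure on $Q$ of the same mass. The nonnegative measures on this finite set with the same mass and barycenter form a polytope, whose vertices have at most $d$ atoms. Replace the measure by a random vertex whose expectation is the given measure, independently for all $i$ and $Q$. By Lemma~\ref{lem:random}(i), we obtain the support function of a zonotope $Z$ with $\lesssim N_J$ generators.

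For fixed $u$, the error coming from $(i,Q)$ is zero unless $\ip u{\iota_iy}$ vanishes somewhere in $Q$. It is always at most $Cq^{-J}\nu_i(Q)$. By Lemma~\ref{lem:random}(ii), the squares of the relevant bounds have sum $\lesssim q^{-3J}/N_J$. Apply \eqref{eq:Hoeff} on a fine net of polynomial size. For some outcome,
\[
\max_{\Sph^{d-1}}|h_Z-h|\lesssim(q^{-3J}/N_J)^{1/2}\lesssim s^{-(3X+\eta(X))/2}\le s^{-d-1},
\]
where the last step is (A3).

Together with \eqref{eq:oneside} and \eqref{eq:L1}, this gives $v_1(Z)/\ir(Z)-1\lesssim s^{-d-1}$ for the upper signs, and $1-v_1(Z)/\cirr(Z)\lesssim s^{-d-1}$ for the lower signs. In other words, with $b_0$ depending only on $d$, at most $Cs^{\eta(X)+b_0/M}$ generators give a deficit of at most $Cs^{-d-1+b_0/M}$. Take $M$ large in terms of $\varepsilon$, and then the largest $q$ for which the first bound is at most $n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ir}]
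By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:main}, it suffices to find admissible functions with $X=X_d$ and $\eta(X)$ arbitrarily close to $2m+4-3X=\Lambda_d'$. We take $\eta(x)=\min\{mx,f(x)\}$ for a function $f$ with $0\le f'<m$ on $[0,X]$, and let $x_0$ solve $f(x_0)=mx_0$. Let $\tau>0$ be small. In each case below, $f(X)+3X$ equals $2m+4+\tau$ or $2m+4$, so only (A1) and (A2) need checking.

If $m=2$ and $X=\frac{26}{15}$, take $f=\frac{14}5+\tau$. Then $x_0=\frac75+\frac\tau2$. The left side of (A1) is at least $2f-2(x-1)+3x=\frac{38}5+x+2\tau>9$. Condition (A2) holds because $X+1<\frac{14}5$.

If $m\ge3$ and $X=\frac{3d}{d+2}=\frac{3m+3}{m+3}$, take $f(x)=\frac{m+5}2+\frac{m-3}2x+\tau$. Then $x_0=\frac{m+5+2\tau}{m+3}\in(1,X)$. The left side of (A1) is at least $2f(x)-m(x-1)+3x=2m+5+2\tau$. For (A2), note that
\[
f(x)-(x+m-1)=1+\tau+\tfrac12(m-5)(x-1).
\]
This is positive on $[1,X]$: that is clear for $m\ge5$, and for $m=3,4$ it follows from $X-1=\frac{2m}{m+3}$.

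In the remaining case, $X=\log_2(m/5)\ge2$, so $m\ge20$. Take $f(x)=2m+9-3x-m2^{-x}$. Since $5\ln2>3$, we have $0<f'<m$ on $[0,X]$. Since $f(1)>m$ and $f(2)<2m$, we have $1<x_0<2$. The left side of (A1) is at least $2f(x)-f(x-1)+3x=2m+6$. Finally, $f(x)\ge f(1)=\frac32m+6\ge X+m-1$ on $[1,X]$, which gives (A2).
\end{proof}

\section{Remarks and open problems}\label{sec:problems}

In view of Theorem~\ref{thm:ratio} and Corollary~\ref{cor:lower}, one might expect all three deficits to have order $n^{-d/(d-1)}$, as they do in the plane. Theorem~\ref{thm:ir} disproves this.

\begin{rem}
Taking $k=2$ gives $\Lambda_d\ge\frac32d-3$. Hence $\Di_i(n)$ exceeds $n^{-d/(d-1)}$ by a positive power of $n$ for $d\ge6$. By Theorem~\ref{thm:cr}, it exceeds $\Dc_i(n)$ by a positive power of $n$ for $d\ge7$.
\end{rem}

For fixed $d$, the two problems involving a radius remain open. In $\R^3$, for example, both exponents lie in $[\frac{10}7,\frac32]$.

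\begin{prob}
Is $\Dc_1(n)=n^{-d/(d-1)+o(1)}$ for $d\ge3$?
\end{prob}

\begin{prob}
Does $\log\Di_1(n)/\log n$ converge for fixed $d\ge3$, and if so, to what limit?
\end{prob}

The generators in Theorem~\ref{thm:cr} have different lengths, and making them equal cost us a power of $n$.

\begin{prob}
Is $M_n^1(\Sph^{d-1})-\beta n$ bounded as $n\to\infty$, for every fixed $d$?
\end{prob}

\end{document}
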